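\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hh}{\hat h}
\newcommand{\hs}{\mathsf{h}}
\newcommand{\hg}{h_{\gcd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dv}{\operatorname{div}}

\title{A gap principle for greatest common divisors of two orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P30; Secondary 11G50, 11J97, 37P15}
\keywords{Greatest common divisor, canonical height, gap principle, Vojta's conjecture, small points}

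\begin{document}

\begin{abstract}
Let $f$ and $g$ be rational maps of degree $d\ge2$ over a number field. Under natural hypotheses, Vojta's conjecture implies that $\log\gcd(f^n(a)-\alpha,g^n(b)-\beta)\le\eps d^n$ for large $n$. We prove unconditionally that this inequality has a bounded number of exceptions in each interval $[N,2N]$, and hence $O(\log N)$ exceptions up to $N$. We obtain the same bound for $\gcd(f^m(a)-\alpha,g^n(b)-\beta)$ when the degrees are multiplicatively independent. Both results follow from a gap principle that is uniform in the starting point.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the greatest common divisor of two sequences of numbers produced by iteration. Vojta's conjecture predicts that it is very small compared with the numbers themselves. We confirm this prediction outside a set of indices that is as sparse as a geometric progression. We first recall the classical problem and its dynamical counterpart.

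\subsection{Greatest common divisors}
Let $a,b\ge2$ be multiplicatively independent integers and let $\eps>0$. Bugeaud, Corvaja, and Zannier \cite{BCZ} deduced from the Subspace Theorem that
\[\log\gcd(a^n-1,b^n-1)\le\eps n\]
for all large $n$. Corvaja and Zannier \cite{CZ} extended this to pairs of $S$-units.

Silverman \cite{Si05} interpreted such inequalities as cases of Vojta's conjecture for blowups. Let $K$ be a number field. For each place $v$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[K_v:\Q_v]/[K:\Q]$. The {\bf logarithmic gcd} of $(x,y)\in K^2\setminus\{(0,0)\}$ is
\[\hg(x,y)=\sum_vn_v\lambda_v(x,y),\qquad \lambda_v(x,y)=\log^+\frac1{\max\{|x|_v,|y|_v\}}.\]
It equals $\log\gcd(x,y)$ for nonzero integers. If $xy\neq0$, it is at most the smaller of the Weil heights $h(x)$ and $h(y)$. Silverman also conjectured a bound for elliptic divisibility sequences, a proof of which appears in the recent preprint \cite{AS}. All of these unconditional results concern points of algebraic groups.

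\subsection{Orbits of rational maps}
Let $f,g\in K(x)$ have degrees $d_1,d_2\ge2$, and write $f^n$ for the $n$-th iterate. A point is {\bf preperiodic} if its forward orbit is finite, and {\bf exceptional} if its backward orbit is finite. A map has at most two exceptional points. The canonical height $\hh_f=h+O(1)$ satisfies $\hh_f\circ f=d_1\hh_f$ and vanishes exactly at the preperiodic points \cite[Chapter~3]{Si07}. For $z=(x,y)$ we put
\[h(z)=h(x)+h(y),\qquad \hh(z)=\hh_f(x)+\hh_g(y).\]

Suppose that $d_1=d_2=d$, that $\alpha$ and $\beta$ are not exceptional for $f$ and $g$, and that the sequence $(f^n(a),g^n(b))$ meets each curve only finitely often. Assuming Vojta's conjecture, Huang \cite{Hu} proved that
\begin{equation}\label{eq:goal}
\hg\big(f^n(a)-\alpha,\,g^n(b)-\beta\big)\le\eps d^n
\end{equation}
for all large $n$. The trivial bound is $O(d^n)$. Matsuzawa \cite{Ma1} extended this conditional result to endomorphisms of smooth projective varieties.

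Later Matsuzawa \cite{Ma2} obtained an unconditional theorem. On a surface, it applies when the arithmetic degree of the orbit exceeds the square root of the topological degree. For the map $(f,g)$ both numbers equal $d$, so \eqref{eq:goal} falls in the borderline case that he points out is not covered. Apart from maps that come from algebraic groups, we know of no unconditional form of \eqref{eq:goal} in the literature.

\subsection{A gap principle and statement of results}
Throughout, $\alpha,\beta\in K$ are assumed not to be exceptional for $f$ and $g$, respectively. We disregard indices for which $f^m(a)\in\{\alpha,\infty\}$ or $g^n(b)\in\{\beta,\infty\}$.

\begin{thm}\label{thm:equal}
Let $d_1=d_2=d$, let $a,b\in K$, and suppose that the sequence $(f^n(a),g^n(b))$ is Zariski dense in $\PP^1\times\PP^1$. Let $\eps>0$. Then the number of $n\in[N,2N]$ for which \eqref{eq:goal} fails is bounded independently of $N$. In particular, \eqref{eq:goal} holds for all but $O(\log N)$ indices $n\le N$.
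\end{thm}

For instance, if $f,g\in\Z[x]$ and $a,b,\alpha,\beta\in\Z$ satisfy these hypotheses, then $f^n(a)-\alpha$ divides $g^n(b)-\beta$ for only $O(\log N)$ indices $n\le N$.

When the degrees differ, the natural problem is to let the two indices vary separately.

\begin{thm}\label{thm:unequal}
Suppose that $d_1$ and $d_2$ are multiplicatively independent, and that $a,b\in K$ are not preperiodic for $f$ and $g$, respectively. Let $\eps>0$. Then
\begin{equation}\label{eq:goal2}
\hg\big(f^m(a)-\alpha,\,g^n(b)-\beta\big)\le\eps\max\{d_1^m,d_2^n\}
\end{equation}
for all but $O(\log N)$ pairs $(m,n)$ with $m,n\le N$.
\end{thm}

This applies, for example, to $f=x^2+1$ and $g=x^3+2$ with $a=b=\alpha=\beta=0$. Both theorems come from a statement that does not refer to a particular orbit.

\begin{defn}
A {\bf chain} of length $J$ is a sequence of maps $\Psi_i=(f^{k_i},g^{l_i})$, $0\le i\le J$, with
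\[0=k_0<k_1<\dots<k_J,\qquad 0=l_0<l_1<\dots<l_J.\]
For $i<j$ we write $\Psi_{ij}=(f^{k_j-k_i},g^{l_j-l_i})$. A point $z=(x,y)\in K^2$ has {\bf $\eps$-large gcd} if $x\ne\alpha$, $y\neq\beta$, and $\hg(x-\alpha,y-\beta)>\eps\hh(z)$.
\end{defn}

\begin{thm}[Gap principle]\label{thm:gap}
For each $\eps>0$ there are positive constants $J$, $\delta$, and $H_0$, depending only on $K,f,g,\alpha,\beta,\eps$, with the following property. Let $(\Psi_i)$ be a chain of length $J$, let $z_0\in K^2$ satisfy $\hh(z_0)\ge H_0$, and suppose that every $z_i=\Psi_i(z_0)$ has $\eps$-large gcd. Then either
\[\hh(z_J)>\hh(z_0)^{1+\delta},\]
or for some $i<j$ the point $z_i$ lies on an irreducible curve $C$ with $\Psi_{ij}(C)=C$.
\end{thm}

We do not prove that \eqref{eq:goal} has only finitely many exceptions, and that statement remains open. Theorem~\ref{thm:gap} stands to it as Mumford's gap principle \cite{Mu} stands to the Mordell conjecture.

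The proof begins with an auxiliary polynomial. Garc\'ia-Fritz and Pasten \cite{GP} bound a gcd by a section that vanishes to high order on a finite set, and Matsuzawa \cite{Ma2} applies this idea to an iterated preimage of the target. We impose vanishing on $J$ preimages at once. The gain is then proportional to $J$, while the degree grows only like $\sqrt J$, and this forces the polynomial to vanish at $z_0$. We thus obtain a curve through $z_0$ with many images that are highly singular at $(\alpha,\beta)$. Most of the work lies in showing that, apart from finitely many curves, the number of such images is bounded independently of the degree and the height of the curve.

Section~\ref{sec:background} collects the facts we need about ramification and heights. In Section~\ref{sec:small} we show that a curve with many small points cannot be highly singular at $(\alpha,\beta)$, and in Section~\ref{sec:images} we deduce the bound on singular images. Section~\ref{sec:aux} constructs the auxiliary curve. The three theorems are proved in Section~\ref{sec:proofs}.

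\section{Some background on ramification and heights}\label{sec:background}

Until Section~\ref{sec:proofs} we make the following normalization, which is justified there:
\begin{equation}\label{eq:norm}
\alpha=\beta=0,\quad\text{and for both $f$ and $g$ the point $\infty$ lies in a cycle that does not contain $0$.}
\end{equation}
Thus all iterated preimages of $0$ are finite, and the numerator of $f^k$ has degree exactly $d_1^k$. The same holds for $g$.

We put $X=\PP^1\times\PP^1$ and $o=(0,0)$. The {\bf degree} of a curve of bidegree $(p,q)$ in $X$ is $p+q$. Irreducible always means geometrically irreducible. The letter $c$ denotes positive constants that depend only on $K,f,g$ and may change from line to line.

\subsection{Local degrees}
Write $e_\xi(f^k)$ for the local degree of $f^k$ at $\xi$. The following lemma also holds for $g$. Its first part is well known (compare \cite[Lemma~3.52]{Si07}).

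\begin{lem}\label{lem:ram}
\begin{enumerate}
\item There is $\tau<1$ such that $e_\xi(f^k)\le c\,\tau^kd_1^k$ whenever $f^k(\xi)=0$.
\item For each $\rho>0$ there is $R$ such that, for all $k$, the sum of $e_\xi(f^k)$ over the points $\xi\in f^{-k}(0)$ with $e_\xi(f^k)>R$ is at most $\rho\,d_1^k$.
\end{enumerate}
\end{lem}

\begin{proof}
A point that occurs twice among $\xi,f(\xi),\dots,f^k(\xi)=0$ lies in a cycle containing $0$. Hence the critical points outside such a cycle contribute a factor of at most $d_1^{2d_1-2}$ to $e_\xi(f^k)$. If $0$ has period $q$, then $e_0(f^q)<d_1^q$ because $0$ is not exceptional. This proves (1).

For (2), give each $\xi\in f^{-k}(0)$ the weight $e_\xi(f^k)/d_1^k$. If $j\le k$ and $f^j(\zeta)=0$, then the points $\xi$ with $f^{k-j}(\xi)=\zeta$ have total weight $e_\zeta(f^j)/d_1^j\le c\tau^j$. So the points $\xi$ for which $f^{k-j}(\xi)$ is critical for some $j>j_0$ have total weight at most $c\sum_{j>j_0}\tau^j$. This is at most $\rho$ for large $j_0$. All other points satisfy $e_\xi(f^k)\le d_1^{j_0}$.
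\end{proof}

\subsection{Canonical norms}
Let $\tilde f$ be a homogeneous lift of $f$ over $K$, and let $|\cdot|_v$ also denote the maximum norm on $\C_v^2$. The function
\[G_{f,v}(\mathbf x)=\lim_{n\to\infty}d_1^{-n}\log|\tilde f^n(\mathbf x)|_v\]
is continuous on $\C_v^2\setminus\{0\}$. It satisfies $G_{f,v}\circ\tilde f=d_1G_{f,v}$ and $\big|G_{f,v}(\mathbf x)-\log|\mathbf x|_v\big|\le\gamma_v$, with constants $\gamma_v$ that vanish for almost all $v$. We abbreviate $G_{f,v}(x,1)$ to $G_{f,v}(x)$, so that $\hh_f(x)=\sum_vn_vG_{f,v}(x)$.

Let $V_L\subset K[x,y]$ be the space of polynomials of degree at most $L$ in each variable, that is, the space of sections of $\mathcal O_X(L,L)$. For nonzero $s\in V_L$ put
\[\|s\|_v=\sup_{x,y\in\C_v}|s(x,y)|_v\exp\big(-LG_{f,v}(x)-LG_{g,v}(y)\big),\qquad \hs(s)=\sum_vn_v\log\|s\|_v.\]
For $s\in K[x]$, viewed as a section of $\mathcal O_{\PP^1}(L)$, we use the same notation with the term $G_{g,v}$ omitted.

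These norms come from a semipositive adelic metric on $\mathcal O_X(1,1)$. By Zhang \cite{Zh}, $\hh$ extends additively to cycles on $X$ defined over $K$. It is nonnegative on effective cycles, and $\hh(X)=0$. The height of a zero-cycle is the sum of the heights of its geometric points, counted with multiplicity. If $s\in V_L$ does not vanish identically on a subvariety $Z$, then the induction formula for heights \cite{CLT} gives
\begin{equation}\label{eq:bezout}
\hh(Z\cdot\dv s)\le L\,\hh(Z)+\deg(Z)\,\hs(s).
\end{equation}
In particular, taking $Z=X$,
\begin{equation}\label{eq:div}
0\le\hh(\dv s)\le2\hs(s).
\end{equation}
In one variable the induction formula is the dynamical Mahler formula \cite{PST,CLT}. If $\mu_{f,v}$ is the equilibrium probability measure of $f$ at $v$, it reads
\begin{equation}\label{eq:mahler}
\sum_vn_v\int\big(\log|s|_v-LG_{f,v}\big)\,d\mu_{f,v}=\hh_f(\dv s)\ge0.
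\end{equation}

Let $\ell$ be a linear form on $V_L$ with values in a finite extension $K'$ of $K$. We say that $\ell$ has {\bf height at most $H$} if $|\ell(s)|_w\le\exp(H_w)\|s\|_v$ for all $s$ and all places $w\mid v$ of $K'$, where almost all $H_w$ vanish and $\sum_wn_wH_w\le H$. For example, evaluation at $z\in\bar K^2$ has height at most $L\hh(z)$.

\begin{lem}[Siegel's lemma]\label{lem:siegel}
Let $L\geq1$ and $H\ge0$. Let $W\subset V_L$ be a subspace such that $W\otimes\bar K$ is cut out by $r$ linear forms of height at most $H$. Then $W$ has a basis $(s_j)$ with
\[\sum_j\hs(s_j)\le rH+cL^{5/2}.\]
\end{lem}

\begin{proof}
Choose $k$ with $d_1^k\le\sqrt L<d_1^{k+1}$, and write $L=ud_1^k+u'$ with $d_1^k-1\le u'<2d_1^k-1$. The two coordinates of $\tilde f^k$ are coprime, so the ideal they generate contains every binary form of degree at least $2d_1^k-1$. Hence the forms of degree $L$ are spanned by the products of a monomial of degree $u'$ with a monomial of degree $u$ in the coordinates of $\tilde f^k$. Each such product has norm at most $\exp((u+u')\gamma_v)$, and $u+u'\le c\sqrt L$. Doing the same for $g$ and multiplying, we obtain a basis $(b_i)$ of $V_L$ with
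\[\sum_vn_v\log\max_i\|b_i\|_v\le c\sqrt L.\]

In this basis, each of the given forms has a coefficient vector of Euclidean height at most $H+c\sqrt L$. Keep a maximal independent set of them. By Hadamard's inequality, the height of $W$ is at most $rH+cL^{5/2}$. The theorem of Bombieri and Vaaler \cite[Theorem~2.9.4]{BG} gives a basis of $W$ whose coordinate vectors have total height at most the height of $W$ plus $c\dim W$. Finally, $\hs(s)$ exceeds the height of the coordinate vector of $s$ by at most $c\sqrt L$.
\end{proof}

\begin{lem}\label{lem:cauchy}
\begin{enumerate}
\item For each $\theta>0$ there is $c_\theta$ with the following property. If $s\in V_L$ and the coefficient $s^{(j)}(x)$ of $y^j$ in $s$ is nonzero, then
\[\hs(s^{(j)})\le\hs(s)+L\big(\hh_g(0)+\theta\big)+c_\theta\,j.\]
\item The linear form on $V_L$ given by the coefficient of $x^iy^j$ has height at most $cL$.
\end{enumerate}
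\end{lem}

\begin{proof}
By continuity we can choose radii $r_v\in(0,1]$ and numbers $\theta_v\ge0$ with $\sum_vn_v\theta_v\le\theta$, such that $G_{g,v}(y)\le G_{g,v}(0)+\theta_v$ for $|y|_v\le r_v$. For almost all $v$ we take $r_v=1$ and $\theta_v=0$. Cauchy's inequality gives
\[\|s^{(j)}\|_v\le\|s\|_v\,r_v^{-j}\exp\big(LG_{g,v}(0)+L\theta_v\big),\]
which proves (1). For (2), apply this local inequality in both variables with $\theta=1$.
\end{proof}

\subsection{Polynomial estimates}\label{sec:size}
The {\bf size} of a polynomial over $\bar K$ is the maximum of its degree and the heights of its coefficients. A curve has size at most $T$ if it has an equation of size at most $T$. For $T\ge2$ we write $\poly(T)$ for any quantity bounded by a power of $T$ whose exponent depends only on $K,f,g,\eps$. An {\bf error term} is a family of numbers $c_v\ge0$, almost all zero, with $\sum_vn_vc_v\le\poly(T)$. For $\Psi=(f^k,g^l)$ we put
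\[D(\Psi)=\max\{d_1^k,d_2^l\}.\]

We use the following standard consequences of Cramer's rule, Gelfond's lemma, and the determinant formula for resultants (see \cite[Chapter~1]{BG}).
\begin{enumerate}
\item[(S1)] If a homogeneous linear system has at most $\poly(T)$ unknowns and coefficients of height $\poly(T)$, then its solution space has a basis with entries of height $\poly(T)$.
\item[(S2)] The components of a curve of size $\poly(T)$ have size $\poly(T)$.
\item[(S3)] A common zero of two coprime polynomials in $\bar K[x,y]$ of size $\poly(T)$ has height $\poly(T)$.
\item[(S4)] Let $D(\Psi)\le T$. Then $f^k$ and $g^l$, written in lowest terms with monic numerators, are quotients of polynomials of size $\poly(T)$. If $C$ has size $\poly(T)$, then so does $\Psi(C)$.
\end{enumerate}

\section{Curves with many small points}\label{sec:small}

In this section we prove the following result.

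\begin{prop}\label{prop:small}
For each $\rho>0$ there are $\eta>0$ and a finite union of curves $\Gamma\subset X$ with the following property. Let $C\not\subset\Gamma$ be an irreducible curve over $K$ of degree $B$ with $\mult_oC\ge\rho B$. Then $C$ contains at most $2B^2$ points $z\in\bar K^2$ with $\hh(z)\le\eta$.
\end{prop}

When $o$ is preperiodic, we will reduce to a statement in one variable. Its proof uses two known results. We normalize $dd^c$ by $dd^c\log|x|=\delta_0$ on $\C$.
\begin{itemize}
\item (Grishin's lemma, see \cite{Fu}.) If $u_1\le u_2$ are subharmonic on a plane domain, then $dd^cu_1\le dd^cu_2$ on the set where $u_1=u_2>-\infty$.
\item (Lopes's theorem, in the form of \cite[Theorem~1]{OS}.) Suppose that $\infty$ lies in an invariant Fatou component of a rational map of degree at least two. If the harmonic measure of this component with pole $\infty$ is the equilibrium measure of the map, then the map is a polynomial.
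\end{itemize}

\begin{lem}\label{lem:onevar}
Suppose that $0$ is preperiodic for $f$, and let $\rho>0$. There is $\eta_0>0$ such that $\hs(s)\ge\eta_0L$ for every $L\ge1$ and every nonzero $s\in K[x]$ of degree at most $L$ with $\ord_0s\ge\rho L$.
\end{lem}

\begin{proof}
Suppose instead that there are such polynomials $s_n$ with $\hs(s_n)/L_n\to0$. Fix an archimedean place $v$, write $\mu=\mu_{f,v}$, and let $\J=\operatorname{supp}\mu$ be the Julia set. The functions
\[\varphi_n=\frac1{L_n}\log\frac{|s_n|_v}{\|s_n\|_v}-G_{f,v}\]
on $\PP^1(\C)$ have supremum $0$. Moreover $dd^c\varphi_n=\nu_n-\mu$, where $\nu_n\ge\rho\delta_0$ is a probability measure. At each place $w$, the integral in \eqref{eq:mahler} is at most $\log\|s_n\|_w$. Hence $n_v\int\varphi_n\,d\mu\ge-\hs(s_n)/L_n$, and so $\varphi_n\to0$ in $L^1(\mu)$.

Pass to a subsequence that tends to $0$ at $\mu$-almost every point and converges, in $L^1$ of Lebesgue measure, to a quasi-subharmonic function $\varphi$. Then $\limsup\varphi_n\le\varphi\le0$ everywhere, and $dd^c\varphi=\nu-\mu$ with $\nu\ge\rho\delta_0$. Since $\varphi$ is upper semicontinuous and vanishes $\mu$-almost everywhere, it vanishes on $\J$.

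Choose $k$ such that $\xi=f^k(0)$ is periodic, say of period $q$. Replace $\varphi(x)$ by the sum of the values of $\varphi$ on $f^{-k}(x)$, counted with multiplicity. Since $f_*\mu=\mu$ and $f^{-1}(\J)=\J$, we now have
\[\varphi\le0,\qquad \varphi|_\J=0,\qquad dd^c\varphi=\nu'-\mu\quad\text{with }\nu'\ge\rho\delta_\xi.\]
In particular $\varphi(\xi)=-\infty$, so $\xi$ lies in a Fatou component $U$.

Let $g_U$ be the Green function of $U$ with pole $\xi$, extended by zero. Julia sets are uniformly perfect \cite{MR}, so $g_U$ is continuous away from $\xi$. We have $dd^cg_U=\omega-\delta_\xi$, where $\omega$ is the harmonic measure of $U$ with pole $\xi$. The maximum principle on $U$ gives $\varphi+\rho g_U\le0$, with equality on $\J$. Let $u$ be a continuous local potential of $\mu$ near a point of $\J$. Grishin's lemma, applied to $u+\varphi+\rho g_U\le u$, yields $\rho\omega\le\mu$.

The map $f^q\colon U\to U$ is proper and fixes $\xi$, so it preserves $\omega$. As $\mu$ is ergodic for $f^q$ \cite{Ly}, it follows that $\omega=\mu$. By Lopes's theorem, $f^q$ is a polynomial in any coordinate in which $\xi=\infty$. Then $\xi$ is exceptional, and so is $0$. This is a contradiction.
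\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We place the lines $x=0$ and $y=0$ in $\Gamma$. Let $C$ be any other irreducible curve over $K$ with $\mult_oC\ge\rho B$, and let $P=0$ be its equation, of bidegree $(p,q)$. Suppose that $C$ contains $2B^2+1$ affine points of height at most $\eta\le1$. Put
\[\Delta=\eta+B^{-1/2}.\]
We will show that, after enlarging $\Gamma$, we have $\Delta\ge\Delta_0$ for a constant $\Delta_0>0$ that does not depend on $C$ or $\eta$.

Let $L=2B$, and let $W\subset V_L$ consist of the multiples of $P$. The bundle $\mathcal O_X(L,L)$ has degree $2B^2$ on $C$, so $W\otimes\bar K$ is cut out by evaluation at the given points. By Lemma~\ref{lem:siegel}, $W$ has a basis with $\sum_j\hs(s_j)\le cB^3\Delta$. Each term is nonnegative by \eqref{eq:div}.

For an integer $1\le t\le B$, the elements of $W$ divisible by $y^t$ form a subspace of codimension $t(L-p+1)\ge tB$. At least $tB$ basis vectors lie outside it. Hence there is $s\in V_L$ with
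\begin{equation}\label{eq:multiple}
P\mid s,\qquad y^t\nmid s,\qquad \hs(s)\le cB^2\Delta/t.
\end{equation}

{\em Case 1: $\hh(o)>0$.} Take $t=B$. By \eqref{eq:div} we have $\hh(C)\le\hh(\dv s)\le cB\Delta$.

For a lower bound we use a polynomial that is independent of $C$. Let $M\ge2$ and $m\geq1$ be integers. Vanishing to order $m$ at $o$ imposes at most $m^2$ conditions on $V_{Mm}$, each of height at most $cMm$ by Lemma~\ref{lem:cauchy}(2). The solution space has dimension at least $(Mm)^2/2$. By Lemma~\ref{lem:siegel}, it contains some $F\neq0$ with
\[\hs(F)\le c\big(m/M+\sqrt{Mm}\big).\]
Fix first $M$ and then $m$ so large that $\hs(F)\le\frac12\rho m\hh(o)$, and add $\dv F$ to $\Gamma$. If $C\not\subset\Gamma$, then $o$ occurs in $C\cdot\dv F$ with multiplicity at least $m\rho B$. Now \eqref{eq:bezout} gives
\[m\rho B\,\hh(o)\le Mm\,\hh(C)+\tfrac12m\rho B\,\hh(o).\]
Thus $\hh(C)\ge\rho B\hh(o)/(2M)$, and $\Delta\ge\Delta_0$ follows.

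{\em Case 2: $\hh(o)=0$.} Let $\eta_0$ be given by Lemma~\ref{lem:onevar} with $\rho/2$ in place of $\rho$. Put $\theta=\eta_0/4$, choose $\theta'\in(0,1]$ with $c_\theta\theta'\le\eta_0/2$, and take $t=\lceil\theta'B\rceil$ in \eqref{eq:multiple}.

Let $y^j$ be the exact power of $y$ dividing $s$, so that $j<\theta'B$. The coefficient $s^{(j)}(x)$ is a nonzero multiple of $P(x,0)$. It therefore vanishes at $0$ to order at least $\rho B=\rho L/2$. Since $\hh_g(0)=0$, Lemmas~\ref{lem:onevar} and~\ref{lem:cauchy}(1) give
\[2\eta_0B\le\hs(s^{(j)})\le cB\Delta/\theta'+\tfrac12\eta_0B+\tfrac12\eta_0B.\]
Again $\Delta\ge\Delta_0$.

We now fix $\eta=\min\{1,\Delta_0/2\}$, so that $B\le4/\Delta_0^2$. By \eqref{eq:multiple}, $C$ is a component of $\dv s$ for some $s\in V_L$ with both $L$ and $\hs(s)$ bounded. For fixed $L$, the quantity $\hs(s)$ differs by $O(1)$ from the projective height of the coefficients of $s$. Northcott's theorem leaves only finitely many such curves $C$, and we add them to $\Gamma$.
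\end{proof}

\section{Singular images of a curve}\label{sec:images}

We call $\Psi=(f^k,g^l)$ {\bf $\kappa$-balanced} if $\min\{d_1^k,d_2^l\}\ge\kappa D(\Psi)$. For a chain we write $D_i=D(\Psi_i)$. Note that $D_{i+1}\ge2D_i$.

\begin{prop}\label{prop:images}
Let $\rho,\kappa\in(0,1]$, and let $\Gamma$ be as in Proposition~\ref{prop:small}, containing the lines $x=0$ and $y=0$. There is $J_1$ with the following property. Let $C\not\subset\Gamma$ be an irreducible curve over $K$, and let $(\Psi_i)$ be a chain of $\kappa$-balanced maps such that
\[\mult_o\Psi_i(C)\ge\rho\deg\Psi_i(C)\qquad\text{for all }i\ge0.\]
Then the chain has length less than $J_1$.
\end{prop}

\begin{proof}
Put $B=\deg C$ and $m_w=\mult_wC$. Since $C$ passes through $o$ and is not in $\Gamma$, the coordinates $x$ and $y$ are nonconstant functions on its normalization $\tilde C$, and $\deg x+\deg y=B$. The genus formula gives
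\begin{equation}\label{eq:genus}
\sum_wm_w(m_w-1)\le2(\deg x-1)(\deg y-1)\le B^2/2.
\end{equation}

We first express the hypothesis in terms of $C$. Let $\Psi_i=(f^k,g^l)$, and let $n$ be the degree of $C\to\Psi_i(C)$. Then
\[n\deg\Psi_i(C)=d_1^k\deg x+d_2^l\deg y\ge\kappa D_iB\]
and
\[n\mult_o\Psi_i(C)=\sum_t\min\big\{e_\xi(f^k)\ord_t(x-\xi),\ e_\zeta(g^l)\ord_t(y-\zeta)\big\},\]
where $t$ runs over the points of $\tilde C$ whose image $(\xi,\zeta)$ lies in $\Psi_i^{-1}(o)$.

Apply Lemma~\ref{lem:ram}(2) to $f$ and $g$ with $\rho/2$ in place of $\rho$. The terms in which one of the two local degrees exceeds $R$ contribute at most $\frac\rho2(d_1^k\deg x+d_2^l\deg y)$. The remaining terms contribute at most $R\sum m_w$, summed over $w\in\Psi_i^{-1}(o)$. With $\sigma=\rho\kappa/(4R)$, we conclude that
\begin{equation}\label{eq:rich}
2\sigma D_iB\le\sum_{w\in\Psi_i^{-1}(o)}m_w\le D_iB.
\end{equation}
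The upper bound holds because $\Psi_i^{-1}(o)$ lies on at most $D_i$ vertical lines.

By keeping only the indices divisible by a suitable constant, we may assume that $\sum_{j<i}D_j\le\sigma D_i$. Let $W_i$ be the set of points of $C$ that lie in $\Psi_i^{-1}(o)$ but in no $\Psi_j^{-1}(o)$ with $j<i$. These sets are disjoint, and by \eqref{eq:rich},
\[\#W_i\le D_i^2,\qquad \sigma D_iB\le\sum_{w\in W_i}m_w\le D_iB.\]
We now sort the indices according to the ratio $D_i/B$.

If $D_i\le\sigma^2B/2$, then the Cauchy--Schwarz inequality gives
\[\sum_{w\in W_i}m_w(m_w-1)\ge\sigma^2B^2-D_iB\ge\sigma^2B^2/2.\]
By \eqref{eq:genus}, there are at most $\sigma^{-2}$ such indices.

Next put $\Lambda=\max\{3/\sigma,\ \hh(o)/(\kappa\eta)\}$, with $\eta$ as in Proposition~\ref{prop:small}, and suppose that $D_i\ge\Lambda B$. Since $m\le1+m(m-1)/2$ for every integer $m\ge1$, inequality \eqref{eq:genus} gives
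\[\#W_i\ge\sigma D_iB-B^2/4>2B^2.\]
Each $w\in W_i$ satisfies $\hh(w)\le\hh(o)/(\kappa D_i)\le\eta$. The hypothesis for $i=0$ says that $\mult_oC\ge\rho B$, so this contradicts Proposition~\ref{prop:small}.

The remaining indices satisfy $\sigma^2B/2<D_i<\Lambda B$. There are at most $1+\log_2(2\Lambda/\sigma^2)$ of them.
\end{proof}

\section{From large gcds to singular curves}\label{sec:aux}

In this section $\eps\in(0,1]$ is fixed and $\kappa=\eps^2/4$. We first show that many large gcds place the initial point on a curve of controlled size.

\begin{prop}\label{prop:curve}
There is $J_2$ with the following property. Let $(\Psi_i)$ be a chain of length $J_2$ of $\kappa$-balanced maps with all $D_i\le T$. Let $z_0\in K^2$, and suppose that every $z_i=\Psi_i(z_0)$ has $\eps$-large gcd. Then either $\hh(z_0)\le\poly(T)$, or $z_0$ lies on an irreducible curve over $K$ of size $\poly(T)$.
\end{prop}

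\begin{proof}
Choose an integer $M$ with $\frac12\eps\kappa M^2\ge M+2$. Let $c$ and $\tau$ be as in Lemma~\ref{lem:ram}(1) for both $f$ and $g$, and choose an integer $k_*\geq1$ with $c\tau^{k_*}M^4\le\kappa$. Take $J_2=k_*M^2$. We keep only the indices divisible by $k_*$ and renumber them $0,\dots,M^2$. Consecutive exponents then differ by at least $k_*$.

{\em Step 1: the auxiliary polynomial.} For $1\le i\le M^2$, let $A_i(x)$ and $E_i(y)$ be the monic numerators of $f^{k_i}$ and $g^{l_i}$. Put $m_i=\lfloor T/D_i\rfloor\ge T/(2D_i)$ and $L=MT$. The ideal $(A_i^{m_i},E_i^{m_i})$ has codimension at most $T^2$ in $K[x,y]$, and $\dim V_L>M^2T^2$. Hence some nonzero $F\in V_L$ lies in all of these ideals. By Euclidean division we can write
\[F=U_iA_i^{m_i}+U_i'E_i^{m_i}\qquad(1\le i\le M^2)\]
with both summands in $V_L$. These identities form a linear system in the coefficients of $F$, $U_i$, and $U_i'$. By (S1) and (S4), we may take all of these polynomials to have size $\poly(T)$.

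Write $z_i=(x_i,y_i)$. Since $A_i$ is the numerator of $f^{k_i}$, there is an error term $(c_v)$ with
\[|A_i(x_0)|_v\le\exp(c_v)\max\{1,|x_0|_v\}^{\deg A_i}\min\{1,|x_i|_v\}.\]
Here we use that $\deg A_i=d_1^{k_i}$, by \eqref{eq:norm}. The same holds for $E_i$. With a new error term, we obtain
\begin{equation}\label{eq:local}
\log|F(z_0)|_v\le L\log^+|x_0|_v+L\log^+|y_0|_v-\max_{i\geq1}m_i\lambda_v(z_i)+c_v.
\end{equation}

{\em Step 2: different indices overlap little.} Let $1\le i<j$, and write $f^{k_j-k_i}(x)=x^\nu u(x)/w(x)$ in lowest terms, with $\nu\ge0$ and $u(0)\ne0$. For a suitable error term, $|x|_v<\exp(-c_v)$ implies $|u(x)|_v\ge\exp(-c_v)$ and $|w(x)|_v\le\exp(c_v)$. Do the same for $g$, and let $\nu_{ij}$ be the larger of the two exponents $\nu$. Then at each place,
\[\lambda_v(z_i)\le c_v\qquad\text{or}\qquad\lambda_v(z_j)\le\nu_{ij}\lambda_v(z_i)+2c_v.\]
By Lemma~\ref{lem:ram}(1), we have $\nu_{ij}\le c\tau^{k_*}D_j/(\kappa D_i)\le M^{-4}D_j/D_i$. Also $\hg(z_i)\le D_i\hh(z_0)+O(1)$. Therefore
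\begin{equation}\label{eq:overlap}
\sum_vn_v\min\{m_i\lambda_v(z_i),m_j\lambda_v(z_j)\}\le m_j\nu_{ij}\hg(z_i)+\poly(T)\le M^{-4}T\hh(z_0)+\poly(T).
\end{equation}

{\em Step 3: the product formula.} Suppose that $F(z_0)\ne0$. Nonnegative real numbers satisfy
\[\sum_ia_i\le\max_ia_i+\sum_{i<j}\min\{a_i,a_j\}.\]
Hence \eqref{eq:local}, \eqref{eq:overlap}, and the product formula give
\[\sum_{i\geq1}m_i\hg(z_i)\le(M+1)T\hh(z_0)+\poly(T).\]
On the other hand, $\hg(z_i)>\eps\hh(z_i)\ge\eps\kappa D_i\hh(z_0)$. So the left side is at least $\frac12\eps\kappa M^2T\hh(z_0)$. By the choice of $M$, it follows that $\hh(z_0)\le\poly(T)$.

Suppose finally that $F(z_0)=0$. By (S2), $z_0$ lies on an irreducible curve of size $\poly(T)$. If this curve is not defined over $K$, then $z_0$ also lies on a different Galois conjugate of it, and (S3) gives $\hh(z_0)\le\poly(T)$.
\end{proof}

On a curve, the gcd is governed by the multiplicity at $o$. Precise forms of this principle are due to Abouzaid \cite{Ab} and Habegger \cite{Ha}. The weak form that we need has a short proof.

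\begin{lem}\label{lem:mult}
Put $t=\lceil2/\eps\rceil$ and $\rho=1/(2t)$. Let $C$ be an irreducible curve over $K$ of size $\poly(T)$, and let $z\in C$ have $\eps$-large gcd. Then either $\hh(z)\le\poly(T)$ or $\mult_oC\ge\rho\deg C$.
\end{lem}

\begin{proof}
Let $P=0$ be an equation of $C$ of size $\poly(T)$ and bidegree $(p,q)$. Put $B=p+q$, and suppose that $\mult_oC<\rho B$. The image of $V_B$ in $K[x,y]/(P)$ has dimension $(B+1)B-pq>B^2/2$. With $\mathfrak m=(x,y)$, we also have
\[\dim K[x,y]/\big(\mathfrak m^{tB}+(P)\big)\le tB\mult_oC<B^2/2.\]
So there is $S\in V_B$, not divisible by $P$, such that $S=PQ+S'$ with $S'\in\mathfrak m^{tB}$ and $\deg Q<tB$. By (S1), we may take $S$, $Q$, and $S'$ to have size $\poly(T)$.

If $S(z)=0$, then (S3) gives $\hh(z)\le\poly(T)$. Otherwise write $z=(x,y)$. We estimate $S(z)=S'(z)$ by means of $S'$ at the places with $\lambda_v(z)>0$, and by means of $S$ at the other places. This gives an error term with
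\[\log|S(z)|_v\le B\log^+|x|_v+B\log^+|y|_v-tB\lambda_v(z)+c_v.\]
By the product formula,
\[\eps\hh(z)<\hg(z)\le h(z)/t+\poly(T)\le\tfrac\eps2\hh(z)+\poly(T).\qedhere\]
\end{proof}

\section{The gap principle}\label{sec:proofs}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\eps\le1$. If $z=(x,y)$ has $\eps$-large gcd and $\hh(z)$ is large enough, then the bound $\hg(x-\alpha,y-\beta)\le\min\{h(x),h(y)\}+O(1)$ gives
\begin{equation}\label{eq:both}
\hh_f(x)\ge\tfrac\eps2\hh(z),\qquad\hh_g(y)\ge\tfrac\eps2\hh(z).
\end{equation}
In particular, neither coordinate is preperiodic.

Each of $f$ and $g$ has infinitely many cycles. After enlarging $K$, we can therefore conjugate them separately by M\"obius transformations so that \eqref{eq:norm} holds. This preserves $\hh$, keeps the points $z_i$ in $K^2$, and changes their logarithmic gcds by $O(1)$. So after halving $\eps$ and increasing $H_0$, we may assume \eqref{eq:norm}.

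Let $i<j$ and $\Psi_{ij}=(f^k,g^l)$. Applying \eqref{eq:both} to $z_j$ and then to $z_i$, we find
\[d_1^k\hh_f(x_i)=\hh_f(x_j)\ge\tfrac\eps2\hh_g(y_j)=\tfrac\eps2d_2^l\hh_g(y_i)\ge\tfrac{\eps^2}4d_2^l\hh_f(x_i).\]
By symmetry, every $\Psi_{ij}$ is $\kappa$-balanced with $\kappa=\eps^2/4$.

Let $\rho$ be as in Lemma~\ref{lem:mult}, and let $\Gamma$, $J_1$, and $J_2$ be as in Propositions~\ref{prop:images} and~\ref{prop:curve}. Let $r$ be the number of irreducible components of $\Gamma$. We put
\[J=r+\max\{J_1,J_2\},\qquad T=D(\Psi_J).\]
Assume that the second alternative of the theorem fails. We claim that
\begin{equation}\label{eq:claim}
\hh(z_0)\le\poly(T).
\end{equation}
Since the heights $\hh(z_i)$ increase with $i$, it suffices to prove such a bound for one of them.

Suppose first that $z_0,\dots,z_r$ all lie on $\Gamma$. Then two of them, say $z_i$ and $z_j$ with $i<j$, lie on the same component $\Gamma'$. By assumption $\Psi_{ij}(\Gamma')\ne\Gamma'$. The point $z_j$ lies on both curves, so (S4) and (S3) give $\hh(z_j)\le\poly(T)$.

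Otherwise $z_i\notin\Gamma$ for some $i\le r$. Apply Proposition~\ref{prop:curve} to the chain that starts at $z_i$. Either \eqref{eq:claim} holds, or $z_i$ lies on an irreducible curve $C$ over $K$ of size $\poly(T)$. In the latter case $C\not\subset\Gamma$. By (S4), each $\Psi_{ij}(C)$ has size $\poly(T)$, and it contains $z_j$. Proposition~\ref{prop:images} shows that one of the curves $C$ and $\Psi_{ij}(C)$, with $i<j\le J$, has multiplicity at $o$ smaller than $\rho$ times its degree. Lemma~\ref{lem:mult}, applied to that curve, proves \eqref{eq:claim}.

Thus $\hh(z_0)\le T^A$ for a constant $A\geq1$, and so
\[\hh(z_J)\ge\kappa T\hh(z_0)\ge\kappa\,\hh(z_0)^{1+1/A}.\]
The theorem follows with $\delta=1/(2A)$ and $H_0$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Since the orbit is Zariski dense, we have $\hh(a,b)>0$, and no point of the orbit lies on a curve that is invariant under an iterate of $(f,g)$. The $n$-th point of the orbit has canonical height $d^n\hh(a,b)$. If \eqref{eq:goal} fails at $n$, then this point has $\eps'$-large gcd, where $\eps'=\eps/\hh(a,b)$.

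Let $J$ and $\delta$ be given by Theorem~\ref{thm:gap} for $\eps'$. If \eqref{eq:goal} fails at $n_0<\dots<n_J$ and $n_0$ is large, then that theorem gives $n_J>(1+\delta/2)n_0$. The interval $[N,2N]$ is covered by a bounded number of intervals of the form $[N',(1+\delta/2)N']$ with $N'\ge N$. For large $N$, each of them contains at most $J$ indices at which \eqref{eq:goal} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Let $C$ be an irreducible curve that is invariant under $(f^k,g^l)$ with $k,l\ge1$. If $C$ dominated both factors, then the induced self-map of $C$ would have degree both $d_1^k$ and $d_2^l$, which is impossible. So $C$ is a vertical or horizontal line over a periodic point, and it contains no point $(f^m(a),g^n(b))$.

Suppose that \eqref{eq:goal2} fails at $(m,n)$. Then $(f^m(a),g^n(b))$ has $\eps'$-large gcd, where $\eps'=\eps/\hh(a,b)$. The trivial bound for the gcd also shows that
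\[m\log d_1=n\log d_2+O(1).\]
Hence each $m$ occurs in a bounded number of such pairs, and a sufficiently large increase in $m$ forces an increase in $n$. Every finite set of such pairs therefore has a subset, of at least a fixed proportion of its size, along which both coordinates increase strictly.

The corresponding points have canonical height comparable to $d_1^m$. As in the previous proof, Theorem~\ref{thm:gap} shows that a bounded number of the pairs have $m\in[N,2N]$. Summing over dyadic intervals completes the proof.
\end{proof}

\begin{thebibliography}{BCZ}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Heights and logarithmic gcd on algebraic curves}, Int. J. Number Theory \textbf{4} (2008), 177--197.

\bibitem[AS]{AS} \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, preprint (2026), arXiv:2612.27652.

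\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BCZ]{BCZ} Y. Bugeaud, P. Corvaja, and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[CLT]{CLT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[Fu]{Fu} B. Fuglede, \emph{Some properties of the Riesz charge associated with a $\delta$-subharmonic function}, Potential Anal. \textbf{1} (1992), 355--371.

\bibitem[GP]{GP} N. Garc\'ia-Fritz and H. Pasten, \emph{A criterion for nondensity of integral points}, Bull. Lond. Math. Soc. \textbf{56} (2024).

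\bibitem[Ha]{Ha} P. Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, Number theory: Diophantine problems, uniform distribution and applications, Springer, 2017.

\bibitem[Hu]{Hu} K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. \textbf{191} (2020), 103--123; arXiv:1702.03881.

\bibitem[Ly]{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem[MR]{MR} R. Ma\~n\'e and L. F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. \textbf{116} (1992), 251--257.

\bibitem[Ma1]{Ma1} Y. Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, preprint (2020).

\bibitem[Ma2]{Ma2} Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, preprint (2025), arXiv:2507.05027.

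\bibitem[Mu]{Mu} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem[OS]{OS} Y. Okuyama and M. Stawiska, \emph{Potential theory and a characterization of polynomials in complex dynamics}, Conform. Geom. Dyn. \textbf{15} (2011), 152--159; arXiv:1007.2824.

\bibitem[PST]{PST} J. Pi\~neiro, L. Szpiro, and T. J. Tucker, \emph{Mahler measure for dynamical systems on $\PP^1$ and intersection theory on a singular arithmetic surface}, Geometric methods in algebra and number theory, Progr. Math., vol. 235, Birkh\"auser, 2005, 219--250.

\bibitem[Si05]{Si05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem[Si07]{Si07} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math., vol. 241, Springer, 2007.

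\bibitem[Zh]{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
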